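# Menger's embedding problem in codimension at least three

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every $m$-dimensional subset of $\mathbb R^n$ with $m\le n-3$ is homeomorphic to a subset of an $m$-dimensional compact set in $\mathbb R^n$. No compactness or tameness is assumed. It follows that, for $m\ne n-2$, both the Menger compactum $M^n_m$ and the Nöbeling space $N^n_m$ are universal for all subsets of $\mathbb R^n$ of dimension at most $m$.

## 1. Introduction

The Nöbeling space $N^n_m$ is the set of points of $\mathbb R^n$ with at most $m$ rational coordinates. Let $M^n_m\subset\mathbb R^n$ be the Menger compactum. Both have covering dimension $m$. For an arbitrary set $X\subset\mathbb R^n$ with $\dim X\le m$, consider three questions.

1. Does $X$ embed in $M^n_m$?
2. Does $X$ have a compactification of dimension at most $m$ that embeds in $\mathbb R^n$?
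3. Does $X$ embed in $N^n_m$?

The first two go back to Menger [6, 7]. The second asks whether covering dimension on subsets of $\mathbb R^n$ satisfies his compactification axiom. The third is the main part of the conjectured characterization of unstable Nöbeling spaces; see [2, 8].

To our knowledge, the best previous results are the following.

* The answers are classically yes when $2m+1\le n$ or $m\ge n-1$; see [4, 5].
* Štan'ko [9, 10] proved that every **compact** subset of $\mathbb R^n$ of dimension at most $m$ embeds in $M^n_m$. Hence Questions 1 and 2 are equivalent.
* Engelking [4] asked Question 2 for the single space $X=N^n_m$. Nagórko [8] answered it for $m=n-2$, by treating sets of codimension two that satisfy a tameness hypothesis.

We answer all three questions in every codimension except two.

**Theorem A.** *Let $0\le m\le n$ and $m\ne n-2$. Every $X\subset\mathbb R^n$ with $\dim X\le m$ embeds in a compact subset of $N^n_m$, and hence in $M^n_m$.*

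The new cases are $n/2\le m\le n-3$. They follow from an approximation theorem that extends Štan'ko's re-embedding theorem [10] to arbitrary sets.

**Theorem B.** *Let $3\le m\le n-3$, let $X\subset\mathbb R^n$ satisfy $\dim X\le m$, and let $\varepsilon>0$.*

*(a) If $F\subset\mathbb R^n$ is a countable union of closed sets of Hausdorff dimension at most $n-m-1$, there is an embedding $h:X\to\mathbb R^n\setminus F$ moving points at most $\varepsilon$.*

*(b) There is an embedding $h:X\to\mathbb R^n$ moving points at most $\varepsilon$ such that $\overline{h(X)}\subset N^n_m$.*

In particular, Engelking's question has a positive answer in all the cases left by [8]. We do **not** settle Questions 1–3 for $m=n-2\ge2$. In that case Theorem A applies in $\mathbb R^{n+1}$, which gives the following.

**Corollary.** *Every subset of $\mathbb R^n$ has a compactification of the same dimension that embeds in $\mathbb R^{n+1}$.*

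**Method.** To move $X$ off a polyhedron, we re-embed a neighbourhood of $X$ with a two-dimensional singular set deleted, keeping the oscillation at singular points small. The next re-embedding moves $X$ off that singular set, and so on. This kind of infinite regress is due to Štan'ko [10].

The hardest step is to avoid a line. The dimension hypothesis gives a spanning surface, possibly of infinite genus. We lay its bands in a half-plane and resolve their crossings using the two hemispheres of the normal sphere. Iterating is a form of Bing's shrinking [1], in the spun and ramified setting studied by Edwards [3]. We prove the version we need in Section 3. The final passage from (a) to (b) uses the push-away move of [8].

## 2. Partial embeddings

Until the proof of Theorem A we fix $3\le m\le n-3$, so $n\ge6$. Manifolds are smooth, and corners are smoothed without comment. Covers are open unless stated otherwise.

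Two maps are *$\mathcal V$-close* if, wherever both are defined, their values lie in a common member of $\mathcal V$. A map into a subset of $M$ can be chosen *arbitrarily close to the inclusion* if it can be chosen $\mathcal U$-close to it for any prescribed cover $\mathcal U$ of $M$.

An *open embedding* between $n$-manifolds always means an injective, open, locally bi-Lipschitz map. Such maps preserve Hausdorff dimension $\dim_H$. Recall that $\dim\le\dim_H$ [5, Ch. VII].

If $\dim_H Q\le j$ and $\Delta$ is a smooth $i$-simplex with $i+j<n$, then almost every translate of $\Delta$ misses $Q$, because $\dim_H(Q-\Delta)<n$. So general position is available with respect to closed sets of given Hausdorff dimension.

**Definition.** A *partial embedding* $e:U\dashrightarrow M$ is an open embedding $U\setminus S(e)\to M$, where the *singular set* $S(e)$ is closed in $U$ and $\dim_H S(e)\le2$. We write $e(O)$ for $e(O\setminus S(e))$.

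For a family $\mathcal V$ of open subsets of $M$, let $e^*\mathcal V$ consist of all open $O\subset U$ such that $e(O)$ lies in a member of $\mathcal V$. We say that $e$ is *$\mathcal V$-small at $x$* if $x\in\bigcup e^*\mathcal V$. It is *$\mathcal V$-small* if this holds at every point of $U$, including the singular points.

An *almost cover* of $M$ is a family $\mathcal V'$ of open sets with $\dim_H(M\setminus\bigcup\mathcal V')\le2$. Given a cover $\mathcal V$ and an almost cover $\mathcal V'$, we call $e$ *$(\mathcal V,\mathcal V')$-controlled* if

* $e$ is $\mathcal V$-small, and
* the points of $S(e)$ at which $e$ is not $\mathcal V'$-small form a set of Hausdorff dimension at most $1$.

The second condition is needed only to pass from graphs to two-dimensional sets in Section 7.

Partial embeddings compose, with $S(e_1e_2)=S(e_2)\cup e_2^{-1}S(e_1)$. The following rules are immediate from the definitions.

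* If $e_2$ is $e_1^*\mathcal V$-small at $x$, then $e_1e_2$ is $\mathcal V$-small at $x$.
* If $\mathcal V'$ is an almost cover, so is $e_1^*\mathcal V'$.
* If $e_1$ is $(\mathcal V,\mathcal V')$-controlled and $e_2$ is $(e_1^*\mathcal V,e_1^*\mathcal V')$-controlled, then $e_1e_2$ is $(\mathcal V,\mathcal V')$-controlled.

**Lemma 2.1.** *Let $C$ be closed in a separable metric space $G$, and let $Y\subset G$.*

*(a) If $\dim Y\le d$, every map $C\to S^d$ extends to an open set containing $C\cup Y$.*

*(b) If $\dim Y\le d-1$, two maps $C\cup Y\to S^d$ that agree on $C$ are homotopic relative to $C$.*

*Proof.* We use the classical theorem that a map from a closed set to $S^d$ extends over the whole space if the complement has dimension at most $d$ [4, §1.9]. Applied to $(C\cup Y)\times[0,1]$, it gives (b).

For (a), extend first to a closed neighbourhood $C^+$ of $C$, and then to a map $f$ on $C^+\cup Y$. Cover $Y\setminus\operatorname{int}C^+$ by open subsets of $G\setminus C$ on which $f$ varies by less than $1$, and choose a value of $f$ on each. Combine these constants with $f|_{\operatorname{int}C^+}$ by a partition of unity. The resulting map to $\mathbb R^{d+1}$ equals $f$ on $C$ and has no zero on $Y$. Normalize it where it is nonzero. ∎

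**Lemma 2.2.** *Let $M\subset\mathbb R^n$ be open, and let $Q\subset M$ be closed with $\dim_HQ\le j<n$. There is an open embedding $M\setminus Q^*\to M\setminus Q$, arbitrarily close to the inclusion, where $Q^*$ is a $j$-dimensional subcomplex of a locally finite rectilinear triangulation of $M$.*

*Proof.* Let $P$ be the $(n-j-1)$-skeleton of a fine triangulation, and let $Q^*$ be the dual $j$-skeleton. By general position, a small diffeomorphism of $M$ moves $P$, and hence a neighbourhood of $P$, off $Q$. Each $n$-simplex of the barycentric subdivision is the join of a face in $P$ and a face in $Q^*$. Compress $M\setminus Q^*$ along the join lines into that neighbourhood, and then apply the diffeomorphism. ∎

## 3. Folding spheres

In this section covers may consist of arbitrary sets. Write $\theta=(\theta_0,\dots,\theta_d)\in S^d$. The *folds*
$$\Phi_\pm(\theta)=(\pm|\theta_0|,\theta_1,\dots,\theta_d)$$
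map $S^d$ onto the two closed hemispheres $S^d_\pm$.

A cover $\mathcal W$ of $S^d$ has *rank* $0$ if $S^d\in\mathcal W$. It has *rank at most $q+1$* if there is a bi-Lipschitz homeomorphism $g$ of $S^d$ such that both covers $(g\Phi_\pm)^{-1}\mathcal W$ have rank at most $q$.

Rank is invariant under bi-Lipschitz homeomorphisms. The rank of a cover is at most that of any refinement.

A cover of rank at most $q$ has a finite closed refinement of rank at most $q$. Indeed, by induction choose such refinements of the two pulled-back covers, and take the images of their members under $g\Phi_\pm$.

**Lemma 3.1.** *Every open cover of $S^d$ has finite rank.*

*Proof.* For $d=0$ the folds are constant, so the statement holds. Let $d\ge1$.

*Step 1: chain covers.* Given $-1<a_1<b_1<\dots<a_q<b_q<1$, put $a_0=-\infty$ and $b_{q+1}=\infty$. Call the cover by the sets
$$\{a_i<\theta_d<b_{i+1}\},\qquad 0\le i\le q,$$
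a *$q$-chain*. All $q$-chains are bi-Lipschitz equivalent. We show by induction that they have rank at most $q$. The case $q=0$ is trivial.

For $q\ge1$ we may assume that $-1/\sqrt2\in(a_1,b_1)$ and $1/\sqrt2\in(a_q,b_q)$. Choose a rotation $g$ with $\theta_d\circ g=(\theta_d+\theta_0)/\sqrt2$. Pulling back by $g\Phi_+$ replaces $\theta_d$ by
$$\varphi=(\theta_d+|\theta_0|)/\sqrt2>a_1.$$
We may therefore discard the member with $i=0$ and replace $a_1$ by $-\infty$. If $q=1$, the resulting cover has rank $0$. Otherwise refine it by decreasing $b_q$ to a number in $(a_q,1/\sqrt2)$. All the remaining levels $a_2,b_2,\dots,a_q,b_q$ now lie in $(-1/\sqrt2,1/\sqrt2)$.

On the meridian $(v\sin t,-\cos t)$, where $v\in S^{d-1}$ and $0\le t\le\pi$, we have
$$\sqrt2\,\varphi=-\cos t+|v_0|\sin t .$$
This function takes each value in $(-1,1)$ exactly once, with positive derivative. So the level sets in question are disjoint Lipschitz graphs over the equator. A bi-Lipschitz homeomorphism preserving meridians carries them to parallels, and turns the cover into a $(q-1)$-chain. The argument for $g\Phi_-$ is symmetric.

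*Step 2: suspension.* For $A\subset S^{d-1}$, let $SA$ be the union of the closed meridians through $A$. For a cover $\mathcal A$ of $S^{d-1}$ and a $q$-chain $\mathcal B$, put
$$\mathcal A*\mathcal B=\{SA\cap B:A\in\mathcal A,\ B\in\mathcal B\}.$$
Suspension takes folds to folds and bi-Lipschitz homeomorphisms to bi-Lipschitz homeomorphisms, and suspended maps preserve $\theta_d$. Induction on the rank of $\mathcal A$, starting from Step 1, gives
$$\operatorname{rank}(\mathcal A*\mathcal B)\le\operatorname{rank}\mathcal A+q.$$
Every open cover of $S^d$ is refined by some $\mathcal A*\mathcal B$ with $\mathcal A$ open. The lemma follows by induction on $d$. ∎

## 4. Undoing surgeries on circles

Let $c$ be a framed circle in the interior of an $n$-manifold $M$, with tubular neighbourhood $S^1\times\mathbb R^{n-1}$. We write the result of surgery as
$$M^c=(M\setminus c)\cup(\mathbb R^2\times S^{n-2}),\qquad (z,\rho\omega)\sim((1+\rho)z,\omega)\quad(\rho>0).$$
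Thus $M^c$ consists of $M\setminus c$ and the *new part* $D^2\times S^{n-2}$. An isotopy of the framed circle changes $M^c$ by a diffeomorphism that is the identity away from the track of the isotopy. We use the same notation for locally finite families of disjoint circles.

An embedded disc $D$ bounded by $c$ determines a framing of $c$. If $M$ is spin, this framing does not depend on $D$. We call it *trivial*; the other framing differs from it by the generator of $\pi_1SO(n-1)$. Surgery with the trivial framing gives $M\#(S^2\times S^{n-2})$, which is again spin.

Give $c$ the framing determined by $D$. The *collapse* $f:M^c\to M$ is the identity on $M\setminus c$ and projects the new part onto $D^2=D$. It has the following property.

> **(∗)** For any neighbourhood $O$ of $D$, the map $f$ is uniformly approximable by partial embeddings that are nonsingular and equal to $f$ outside $f^{-1}(O)$.

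To see this, take coordinates $(z,w)\in\mathbb R^2\times\mathbb R^{n-2}$ with $D=D^2\times0$. Let $\omega_0\in S^{n-2}$ be the normal direction along $c$ that points into $D$. The singular set will be the $2$-sphere $\operatorname{int}D\cup(D^2\times\omega_0)\subset M^c$.

Let $B_\delta\subset\mathbb R^{n-2}$ be a small closed ball. Map $D^2\times(S^{n-2}\setminus\omega_0)$ onto $D^2\times\operatorname{int}B_\delta$, preserving the first coordinate. Map $M\setminus D$ onto $M\setminus(D^2\times B_\delta)$ by a small move.

The two maps fit together if they are chosen rotationally symmetric, as follows. In the quadrant with coordinates $(|z|,|w|)$, open the segment $[0,1]\times0$ into the rectangle $[0,1]\times[0,\delta]$. Do this so that the ray leaving $(1,0)$ at angle $\alpha\in[0,\pi)$ now leaves horizontally from $(1,\delta\alpha/\pi)$. The new part fills $[0,1]\times[0,\delta)$. Letting $\delta\to0$ proves (∗).

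We need a version for infinitely many circles, whose spanning discs in $M$ cannot in general be chosen locally finite.

**Lemma 4.1.** *Let $M$ be a simply connected parallelizable $n$-manifold, possibly with boundary, and let $V\subset M$ be open. Let $c$ be a family of disjoint, trivially framed circles in $V\setminus\partial M$ that is locally finite in $V$. Let $N$ be a neighbourhood of their union. For every cover $\mathcal V$ and almost cover $\mathcal V'$ of $M$, there is a $(\mathcal V,\mathcal V')$-controlled partial embedding*
$$e:V^c\dashrightarrow M$$
*that is the identity near $V\cap\partial M$ and is $\mathcal V$-close to the inclusion on $V\setminus N$.*

*Proof.* Put $E=M\setminus\bigcup\mathcal V'$. After a small isotopy in $N$, the circles miss $E$.

*Auxiliary circles.* Exhaust $V$ by compact regular sublevel sets $C_1\subset C_2\subset\cdots$ of a proper smooth function $V\to[0,\infty)$. Put $O_r=M\setminus C_r$ and $O_0=M$.

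A loop in $O_r$ bounds a singular disc in $M$. Make the disc transverse to the frontier of $C_r$ and keep its outermost region. This expresses the loop as a product of conjugates of loops lying just outside that frontier. The frontier is a compact manifold. Hence finitely many circles in $V\cap O_r$ normally generate the fundamental groups of all components of $O_r$.

Add these circles, for all $r$, to $c$. Put them in general position and give them trivial framings. We obtain disjoint circles $c_1,c_2,\dots$, locally finite in $V$ and missing $E\cup\partial M$. Let $M_l$ be the result of surgery on $M$ along $c_1,\dots,c_l$. The framing of $c_l$ is still trivial in $M_{l-1}$, since a generic spanning disc in $M$ misses the earlier circles.

*Choice of discs.* Let $O_r^{l-1}\subset M_{l-1}$ be the open set consisting of $O_r\setminus(c_1\cup\dots\cup c_{l-1})$ and the new parts of those $c_i$, $i<l$, that lie in $O_r$. Deleting circles does not change fundamental groups. So, for fixed $r$ and all large $l$, the circle $c_l$ lies in $O_r^{l-1}$ and is null-homotopic there.

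We can therefore choose integers $r(l)\to\infty$ and embedded discs
$$D_l\subset O_{r(l)}^{l-1}\setminus(E\cup\partial M),\qquad \partial D_l=c_l.$$
Let $f_l:M_l\to M_{l-1}$ be the collapse, and put $F_l=f_1\cdots f_l$, with $F_0$ the identity. Then $F_l^{-1}(E)=E$.

*Approximation.* Let $\mathcal U$ and $\mathcal U'$ be star refinements of $\mathcal V$ and $\mathcal V'$, covering $M$ and $M\setminus E$ respectively. Choose a compatible metric $\rho$ on $M\setminus E$ whose unit balls refine both.

By (∗), choose partial embeddings $e_l:M_l\dashrightarrow M_{l-1}$ that differ from $f_l$ only over a compact subset of $O_{r(l)}^{l-1}\setminus(E\cup\partial M)$, and that satisfy
$$\rho(F_{l-1}e_l,F_l)<2^{-l}\quad\text{off }E.$$

Let $V'$ be the result of all the surgeries on $V$. For large $l$, a given compact subset of $V'$ lies in $M_{l-1}\setminus O^{l-1}_{r(l)}$, so $f_l$ and $e_l$ are the identity on it. The sequences $F_l$ and $e_1\cdots e_l$ are thus locally eventually constant on $V'$.

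Their limits are a continuous map $F$ and a partial embedding $e$. Both are the identity near $V\cap(E\cup\partial M)$. Summing the estimates gives $\rho(e,F)<1$ off $E$.

Now discard the new parts belonging to the auxiliary circles, and put those circles back. Extend $F$ over them by the inclusion, and add them to $S(e)$. Then $F:V^c\to M$ is continuous and is the inclusion on $V\setminus N$. Also $F(S(e))\cap E=\emptyset$.

The maps $e$ and $F$ are $\mathcal U$-close, and they are $\mathcal U'$-close off $E$. By continuity of $F$, the partial embedding $e$ is $\mathcal V$-small everywhere and $\mathcal V'$-small at every singular point. ∎

## 5. Spanning manifolds and bands

Let $1\le j\le n-m-1$, and put $d=n-j-1$. Then $d\ge m\ge3$. Consider the *tube* and its *core*,
$$T=\mathbb R^j\times D^{d+1},\qquad \Sigma=\mathbb R^j\times0.$$
Write points as $(x,y)$, with $y=r\theta$ and $\theta\in S^d$. Then $T\setminus\Sigma=H\times S^d$, where $H=\mathbb R^j\times(0,1]$. Enlarge this to
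$$\widehat T=\widehat H\times S^d,\qquad \widehat H=\mathbb R^j\times(-1,1].$$
The manifold $\widehat T$ is diffeomorphic to $T\setminus\Sigma$, so it is simply connected and parallelizable.

A *spanning manifold* in an open set $V\subset T$ is an oriented $(j+1)$-dimensional submanifold $W\subset V\setminus\partial T$, closed as a subset of $V$, whose oriented boundary is $\Sigma\cap V$.

**Lemma 5.1.** *Let $V\subset\operatorname{int}T$ be open and let $u:V\to S^d$ be continuous. There is a spanning manifold in $V$ that misses the set $\{p\in V\setminus\Sigma:|u(p)-\theta(p)|<1\}$.*

*Proof.* Choose a smooth $\tilde u:V\to\mathbb R^{d+1}$ with $|\tilde u-u|<1/4$, and consider
$$V\times[0,\infty)\to\mathbb R^{d+1},\qquad(p,\lambda)\mapsto y(p)+\lambda\tilde u(p).$$
Its restriction to $\lambda=0$ is transverse to $0$, with zero set $\Sigma\cap V$. By Sard's theorem it is transverse to $0$ for $\lambda>0$ as well, after we add a small generic constant to $\tilde u$.

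On the zero set we have $\lambda=-\langle y,\tilde u\rangle/|\tilde u|^2$. Hence projection to $V$ embeds this oriented manifold as a closed subset $W$. Where $|u-\theta|<1$ we have $\langle y,\tilde u\rangle>0$, so $W$ has no points there. ∎

Let $V_1\subset T$ be open. Suppose that $\phi_\nu^\pm:D^j\to\Sigma\cap V_1$ are disjoint smooth discs, called *feet*, that are locally finite in $V_1$. Suppose that $\phi_\nu^+$ and $\phi_\nu^-$ have opposite orientations. We form an abstract $n$-manifold
$$V^*=(V_1\setminus\Sigma)\cup\bigcup_\nu B_\nu,\qquad B_\nu=[-1,1]\times\operatorname{int}D^j\times S^d,\tag{1}$$
by attaching the point $(\pm1,x,\theta)$ of $B_\nu$ at $(\phi_\nu^\pm(x),0,\theta)\in\widehat T$. We call the $B_\nu$ *bands*.

**Lemma 5.2.** *Let $W$ be a spanning manifold in $V$. Let $N$ be an open neighbourhood of $W$ whose closure in $V$ misses $\partial T$. Then there exist:*

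* *a closed set $Z\subset W$ with $\dim_HZ\le j-1$, discrete if $j=1$;*
* *a manifold $V^*$ as in (1), with $V\setminus N\subset V_1\subset V$;*
* *a locally finite family $c$ of disjoint framed circles $c_\nu\subset V^*$ missing $V\setminus N$, where $c_\nu$ runs once along $B_\nu$ and meets no other band;*
* *an open embedding $a:V\setminus Z\to(V^*)^c$ that is the identity on $V\setminus N$.*

*Proof.* *Step 1: handles of index at most one.* Discard the components of $W$ without boundary. Triangulate $V$ smoothly with $W$ as a subcomplex, and let $Z$ be the $(j-1)$-skeleton of $W$. Choose a regular neighbourhood $R\subset N$ of $Z$ in $V$. Pushing outward along the rays of a slightly larger regular neighbourhood gives an open embedding $V\setminus Z\to V\setminus R$ that is the identity off $N$.

Consider the dual handle decomposition of $W$ relative to $\partial W$. The $(j+1)$-simplices give $0$-handles and the $j$-simplices give $1$-handles. A $j$-simplex of $\partial W$ gives a $1$-handle with one foot on $\Sigma$. Choose these handles so large that their union is a neighbourhood in $W$ of $W\setminus\operatorname{int}R$.

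Add the boundaries of the $0$-handles to $\Sigma\cap V$, and perform ambient surgery along the $1$-handles. The resulting $j$-manifold $\Sigma_1$ lies in $R$. So we have an open embedding $V\setminus Z\to V\setminus\Sigma_1$.

*Step 2: cancelling the $0$-handles.* Form a graph whose vertices are the $0$-handles and one root representing $\Sigma$, and whose edges are the $1$-handles. It is connected. Choose a spanning tree, and enumerate the $0$-handles so that each comes after its parent.

The $i$-th $0$-handle, together with the $1$-handle leading to its parent, is a $(j+1)$-disc. Starting with $\Sigma^0=\Sigma\cap V$, push across these discs in turn to obtain $\Sigma^1,\Sigma^2,\dots$. There are diffeomorphisms $\gamma_i$ of $V$, isotopic to the identity and supported near the $i$-th disc, with $\gamma_i(\Sigma^i)=\Sigma^{i-1}$. We choose their supports in $N$ and locally finite in $V$.

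The sequence $\gamma_1\cdots\gamma_i$ is locally eventually constant. Its limit is a smooth open embedding $\gamma:V\to V$ that is the identity off $N$. Moreover $\gamma^{-1}(\Sigma)$ is the limit of the manifolds $\Sigma^i$.

Put $V_1=\gamma(V)$ and $\Sigma_2=\gamma(\Sigma_1)$. Then $\Sigma_2$ is obtained from $\Sigma\cap V_1$ by ambient surgery along the images of the remaining $1$-handles. These handles are disjoint and locally finite in $V_1$. Their feet $\phi_\nu^\pm$ have opposite orientations, because $W$ is oriented.

*Step 3: trading each $1$-handle for a surgery circle.* Around the handles choose disjoint, locally finite charts in $V_1\cap N$, with coordinates $(t,x,w)\in\mathbb R\times\mathbb R^j\times\mathbb R^d$. We arrange that $\Sigma=\{t=\pm2,\ w=0\}$ in each chart, and that the handle is $[-2,2]\times D^j\times0$.

In each chart, delete the open unit balls centred at $(\pm2,0,0)$ and glue their boundaries by $t\mapsto-t$. This turns $(V_1,\Sigma\cap V_1)$ into a pair $(V^\#,\Sigma^\#)$. The arc $[-1,1]\times0\times0$ closes up to a circle $c_\nu$ missing $\Sigma^\#$. Give it the product framing. We claim that
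$$((V^\#)^c,\Sigma^\#)\cong(V_1,\Sigma_2)\tag{2}$$
by a locally bi-Lipschitz homeomorphism that is the identity outside the charts.

Put $s=|(x,w)|$. A chart is the product of the half-plane $\{(t,s):s\ge0\}$ with $S^{n-2}$, with the spheres over the boundary collapsed. The manifold $\Sigma_2$ is the product of a fixed $S^{j-1}\subset S^{n-2}$ with the U-shaped line
$$\{t=\pm2,\ s\ge1\}\cup([-2,2]\times\{1\}).$$

Passing to $V^\#$ deletes two half-discs from the half-plane and glues their semicircles. The result is a half-plane with one hole, bounded by $c_\nu$. Surgery on $c_\nu$ fills this hole with a disc. In the resulting half-plane, $\Sigma^\#$ is again the product of $S^{j-1}$ with a properly embedded line in the interior.

The two planar pictures agree outside compact sets. The planar Schoenflies theorem therefore gives a bi-Lipschitz homeomorphism between them that is the identity outside a compact set. Its product with the identity of $S^{n-2}$ gives (2).

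*Step 4: identifying $V^\#\setminus\Sigma^\#$ with $V^*$.* Cut $V^\#\setminus\Sigma^\#$ along the glued spheres. Each new boundary component is $S^{n-1}\setminus S^{j-1}\cong\operatorname{int}D^j\times S^d$. Slide these boundaries toward $\Sigma$ along normal rays. This identifies the cut manifold with
$$(V_1\setminus\Sigma)\cup\bigcup_{\nu,\pm}\bigl(\phi_\nu^\pm(\operatorname{int}D^j)\times\{0\}\times S^d\bigr)\subset\widehat T.$$
The gluing maps take the form
$$(\phi^-_\nu(x),\theta)\mapsto\bigl(\phi^+_\nu(x),\,A(x)\theta/|A(x)\theta|\bigr),\qquad A:D^j\to GL_{d+1}(\mathbb R).$$
The reflection $t\mapsto-t$ reverses the orientations of both $T$ and $\Sigma$, so $\det A>0$. Thus $A$ is homotopic to the constant identity matrix, and regluing is equivalent to attaching $B_\nu$.

Hence $V_1\setminus\Sigma_2\cong(V^*)^c$. Composing with the embeddings of Steps 1 and 2 gives $a$. ∎

**Adjusting framings.** We may assume that $c_\nu$ has the form $t\mapsto(t,0,\theta_\nu)$ near one end of $B_\nu$. Let $R_t$ be an essential loop in the stabilizer $SO(d)$ of $\theta_\nu$, supported near that end. The twist $(t,x,\theta)\mapsto(t,x,R_t\theta)$ fixes $c_\nu$ and changes its framing by the generator of $\pi_1SO(n-1)$.

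Therefore, whenever we embed the bands in $\widehat T$ below, we can precompose with such twists to make all the framings trivial.

**Lemma 5.3.** *In Lemma 5.2, suppose that $j\ge2$. For every cover $\mathcal V$ of $\widehat T$, there is a $\mathcal V$-small partial embedding $g:V\setminus Z\dashrightarrow\widehat T$ that is the identity near $V\cap\partial T$ and is $\mathcal V$-close to the inclusion on $V\setminus N$.*

*Proof.* Choose successively disjoint embeddings
$$\beta_\nu:[-1,1]\times D^j\to\mathbb R^j\times(-1,0]$$
with ends $\phi_\nu^\pm$, each meeting the level $r=0$ transversally and only in its ends. This is possible because the two feet have opposite orientations, and finitely many thickened arcs do not separate a half-space of dimension $j+1\ge3$.

The maps $\beta_\nu\times\mathrm{id}$, together with the inclusion of $V_1\setminus\Sigma$, give an open embedding $V^*\to\widehat T$. Adjust the framings, apply Lemma 4.1, and precompose with $a$. ∎

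## 6. Avoiding a line

Now let $j=1$, so $d=n-2$. The strips $\beta_\nu$ of the last proof lie in a half-plane and may have to cross.

**Proposition 6.1.** *Let $X\subset T$ satisfy $\dim X\le m$. Let $\mathcal V$ be a cover and $\mathcal V'$ an almost cover of $T\setminus\Sigma$. There are an open set $U\supset X\cup\partial T$ in $T$ and a $(\mathcal V,\mathcal V')$-controlled partial embedding $U\dashrightarrow T\setminus\Sigma$ that is the identity near $\partial T$.*

*Proof.* The restriction of $\mathcal V$ to the sphere $\{0\}\times\partial D^{d+1}$ has finite rank $q$, by Lemma 3.1. We induct on $q$, for all $X$, $\mathcal V$ and $\mathcal V'$ at once.

Choose a finite closed refinement $\mathcal C$ of this restricted cover, of rank at most $q$. If $q>0$, we may assume that both $\Phi_\pm^{-1}\mathcal C$ have rank at most $q-1$. This is achieved by a bi-Lipschitz change of coordinates $(x,r,\theta)\mapsto(x,r,g\theta)$ in $T$.

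Write $C^\eta$ for the open $\eta$-neighbourhood of $C\subset S^d$. By compactness there are $\eta\in(0,1/2)$ and a small open disc $H_0\subset\operatorname{int}H$ such that
$$H_0\times C^{3\eta}\ \text{ lies in a member of }\mathcal V\quad\text{for each }C\in\mathcal C.\tag{3}$$
Choose a smooth open embedding $\widehat H\to H$ that is the identity near $\partial H$ and sends $\mathbb R\times(-1,1/2]$ into $H_0$. Its image can be taken to be a collar of $\partial H$ with a finger ending in $H_0$. Let $\psi:\widehat T\to T\setminus\Sigma$ be its product with the identity of $S^d$.

If $q=0$, take $U=T$ and use $\psi|_{T\setminus\Sigma}$, with singular set $\Sigma$. This is $\mathcal V$-small by (3). It is controlled because its singular set is one-dimensional.

Now let $q>0$.

*Step 1: bands.* By Lemma 2.1, the map $\theta$ on $\{r\ge1/2\}$ extends to an open set $V\supset X\cup\{r\ge1/2\}$. Lemma 5.1 gives a spanning manifold in $V$ that lies in $N=V\cap\{r<1/2\}$. Apply Lemma 5.2 to obtain
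$$a:V\setminus Z\to(V^*)^c.$$
The set $Z$ is closed and discrete, and $X$ has empty interior. After precomposing $a$ with a diffeomorphism supported near $Z$, we may assume that $X$ lies in its domain.

*Step 2: routing the strips.* Each foot has a neighbourhood in $\Sigma$ that meets no other foot. Choose closed intervals $J_\nu\subset(-1,-1/2)$ with pairwise disjoint neighbourhoods.

Embed the $\nu$-th strip in $\mathbb R\times(-1,0]$ in the shape of a U. It descends vertically from one foot, runs horizontally in $\mathbb R\times J_\nu$, and ascends vertically to the other foot. Call this embedding $\beta_\nu$.

Two strips meet only where a vertical part of one crosses the horizontal part of the other. Neighbourhoods of the corners and ends of each strip are free of crossings. So for each $\nu$ there are disjoint closed parameter intervals $I_1,I_2,I_3\subset(-1,1)$ that contain all crossings on that strip. The intervals $I_1$ and $I_3$ belong to its vertical parts, and $I_2$ belongs to its horizontal part.

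The inclusion and the maps $\beta_\nu\times\mathrm{id}$ give an immersion $V^*\to\widehat T$. In the factor $[-1,1]\times S^d$ of each band, consider the three *boxes*
$$I_1\times S^d_-,\qquad I_2\times S^d_+,\qquad I_3\times S^d_-.$$
The immersion is injective once we delete the products of all these boxes with $\operatorname{int}D^1$. Indeed, the $S^d$-coordinate of a remaining double point would lie in neither hemisphere.

*Step 3: replacing boxes by lines.* Enlarge each box $I_i\times S^d_\pm$ slightly to a $(d+1)$-ball $\Delta$, the product of a longer interval and a larger spherical cap. Keep the three balls in each band disjoint and away from its ends.

The boundary of $\Delta$ consists of two copies of the cap, joined by a cylinder. Parametrize it by $S^d$, sending a thin equatorial belt to the cylinder and the two remaining caps to the two copies. We can do this bi-Lipschitzly, and so that
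$$S^d\cong\partial\Delta\xrightarrow{\ \mathrm{projection}\ }S^d\quad\text{is within }\eta\text{ of }\Phi_\pm.\tag{4}$$

Coning from the centre $o$ of the box identifies $\Delta$ with $D^{d+1}$. This identifies $\operatorname{int}D^1\times\Delta$ with a copy $T_\ell$ of the tube $T$, whose core is the line $\ell=\operatorname{int}D^1\times\{o\}$. The tubes $T_\ell$ are disjoint, closed and locally finite in $V^*$. Isotope the circles $c_\nu$ off them, inside the bands.

Push $\Delta\setminus\{o\}$ radially off its box, keeping a neighbourhood of $\partial\Delta$ fixed. Doing this in every tube, and then applying the immersion, gives an open embedding
$$\iota:V^\circ=V^*\setminus\bigcup\ell\ \longrightarrow\ \widehat T.$$
Adjust the framings near the ends of the bands.

Apply Lemma 4.1 to $\iota(V^\circ)$. Use a neighbourhood of the circles whose closure misses the tubes, a refinement of $\psi^*\mathcal V$ of mesh less than $\eta$ in the product metric, and the almost cover $\psi^*\mathcal V'$. We obtain a partial embedding
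$$e':(V^\circ)^c\dashrightarrow\widehat T$$
that is within $\eta$ of $\iota$ near the tubes. The composite $e_1=\psi e'$ is $(\mathcal V,\mathcal V')$-controlled and is the identity near $\partial T$.

*Step 4: the rank drops.* Fix a tube $T_\ell$, with the sign $\pm$ of its box, and fix $C\in\mathcal C$. Regard $\Phi_\pm^{-1}(C)$ as a subset of the sphere $\{0\}\times\partial\Delta$.

By (4), the map $\iota$ sends a neighbourhood of this set into $\mathbb R\times(-1,0)\times C^{2\eta}$. Hence $e'$ sends a neighbourhood into $\mathbb R\times(-1,1/2)\times C^{3\eta}$, and $e_1$ sends it into $H_0\times C^{3\eta}$.

By (3), the restriction of $e_1^*\mathcal V$ to this sphere is refined by $\Phi_\pm^{-1}\mathcal C$. Its rank is therefore at most $q-1$.

Apply the induction hypothesis in every $T_\ell$, to the set $a(X)\cap T_\ell$ and the restrictions of $e_1^*\mathcal V$ and $e_1^*\mathcal V'$. Extend the resulting maps by the identity outside the tubes. Since the tubes are closed and locally finite, this gives an open set $U_2\subset(V^*)^c$ containing $a(X)\cup\partial T$, and an $(e_1^*\mathcal V,e_1^*\mathcal V')$-controlled partial embedding
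$$e_2:U_2\dashrightarrow(V^\circ)^c.$$
Then $U=a^{-1}(U_2)$ and $e_1e_2a$ have the required properties. ∎

## 7. Avoiding a closed set

**Proposition 7.1.** *Let $1\le j\le n-m-1$. Let $M\subset\mathbb R^n$ be open, and let $X\subset M$ satisfy $\dim X\le m$. Let $Q\subset M$ be closed with $\dim_HQ\le j$, and let $\mathcal V$ be a cover of $M\setminus Q$. Then there is a $\mathcal V$-small partial embedding*
$$U\dashrightarrow M\setminus Q,\qquad U\text{ open},\quad X\subset U\subset M,$$
*arbitrarily close to the inclusion in $M$. If $j=1$, it can be chosen $(\mathcal V,\mathcal V')$-controlled for any given almost cover $\mathcal V'$ of $M\setminus Q$.*

*Proof.* By Lemma 2.2 we may assume that $Q$ is a subcomplex of dimension at most $j$ in a triangulation of $M$. We subdivide as finely as needed. Let $Q'$ be the $(j-1)$-skeleton of $Q$.

Around the interior of each $j$-simplex $\sigma$ of $Q$, choose a thin normal disc bundle $T_\sigma$ that tapers toward $\partial\sigma$. It is a copy of $T$ with core $\operatorname{int}\sigma$. We take these tubes disjoint, and closed and locally finite in $M\setminus Q'$. A map that preserves each tube and is the identity elsewhere is then as close to the inclusion as we wish.

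If $j=1$, first move $X$ off the discrete set $Q'$ by a small diffeomorphism. Apply Proposition 6.1 in every tube, and extend by the identity.

Now let $j\ge2$, and assume the proposition for $j-1$. Recall that $d=n-j-1\ge m\ge3$.

*Step 1: avoiding $Q'$.* Form $\widehat M$ from $M\setminus Q$ by enlarging each $T_\sigma\setminus\sigma$ to $\widehat T_\sigma$. Compressing the coordinate $r$ in each $\widehat T_\sigma$ gives a diffeomorphism $\psi:\widehat M\to M\setminus Q$ that is the identity outside the tubes.

Let $\mathcal V_1$ be a star refinement of $\psi^*\mathcal V$. Choose a cover $\mathcal V'$ of $M\setminus Q$ that refines $\mathcal V_1$, such that $\theta$ varies by less than $1/10$ on the intersection of any member with any tube. Adding the sets $\operatorname{int}T_\sigma$ to $\mathcal V'$ gives a cover $\mathcal V_0$ of $M\setminus Q'$.

The induction hypothesis gives a $\mathcal V_0$-small partial embedding
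$$e_0:U_0\dashrightarrow M\setminus Q',\qquad X\subset U_0,$$
close to the inclusion. Put $S=S(e_0)$. Let $Z_0\subset S$ be the closed set of singular points at which $e_0$ is not $\mathcal V'$-small. We can arrange that
$$\dim_HZ_0\le j-1.\tag{5}$$
For $j\ge3$ this is automatic. For $j=2$ the family $\mathcal V'$ is an almost cover of $M\setminus Q'$, and we choose $e_0$ to be $(\mathcal V_0,\mathcal V')$-controlled.

*Step 2: a map to the sphere.* The set $A=Z_0\cup e_0^{-1}(Q)$ consists of all points at which $e_0$ is not $\mathcal V'$-small, so it is closed in $U_0$. Let $G\subset U_0$ be the open set of points having a neighbourhood that $e_0$ maps into a single $\operatorname{int}T_\sigma$. Then $A\subset G$.

Near each point of $G\setminus A$, the function $\theta e_0$ varies by less than $1/10$. A partition of unity therefore gives a continuous map $v:G\setminus A\to S^d$ with $|v-\theta e_0|<1/2$ off $S$.

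Choose a closed neighbourhood $A^+$ of $A$ in $U_0$ with $A^+\subset G$, and put $C=G\setminus\operatorname{int}A^+$. By Lemma 2.1(a), the map $v|_C$ extends to a map $u:G'\to S^d$, where $G'\subset G$ is open and contains $C\cup(X\cap G)$.

The set $S_0=(S\cap G')\setminus Z_0$ is closed in $G'\setminus Z_0$ and misses $A$. It has dimension at most $2\le d-1$. By Lemma 2.1(b) and the homotopy extension theorem, we may alter $u$ on $G'\setminus Z_0$ so that $u=v$ on $C\cup S_0$. Then
$$|u-\theta e_0|<1\quad\text{at all nonsingular points of a neighbourhood of }C\cup S_0.\tag{6}$$

*Step 3: spanning manifolds.* Put
$$U_1=G'\cup(U_0\setminus A^+),\qquad V=e_0(U_1).$$
The set $U_1$ is an open neighbourhood of $X$, and $U_1\cap G=G'$. The part of $V$ lying in the open tubes is $e_0(G')$. Apply Lemma 5.1 to $ue_0^{-1}$ in each tube, and let $W$ be the union of the resulting spanning manifolds.

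The set $e_0^{-1}(W)$ is closed in $G'\setminus S$. By (6), it lies in $A^+$ and does not accumulate at $S_0$. Hence it is closed in $U_1\setminus Z_0$. We can therefore choose an open neighbourhood $N\subset V$ of $W$ such that
$$\text{the closure of }e_0^{-1}(N)\text{ in }U_1\setminus Z_0\text{ lies in }G'\setminus S.\tag{7}$$

Apply Lemma 5.3 in every tube, and extend by the identity. We obtain a closed set $Z\subset W$ with $\dim_HZ\le j-1$, and a $\mathcal V_1$-small partial embedding
$$g:V\setminus Z\dashrightarrow\widehat M$$
that is $\mathcal V_1$-close to the inclusion off $N$.

*Step 4: conclusion.* The set $Z_1=(Z_0\cap U_1)\cup e_0^{-1}(Z)$ is closed in $U_1$. By (5), $\dim_HZ_1\le j-1$. We claim that
$$e_1=\psi ge_0:U_1\setminus Z_1\dashrightarrow M\setminus Q$$
is $\mathcal V$-small.

At a point outside $S$, this holds because $e_0$ is continuous there and $g$ is $\mathcal V_1$-small. Consider a point of $S\setminus Z_0$. By (7) and the definition of $Z_0$, it has a neighbourhood that $e_0$ maps off $N$ and into a member of $\mathcal V_1$. Then $ge_0$ maps this neighbourhood into the star of that member, which lies in a member of $\psi^*\mathcal V$. This proves the claim.

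Apply the induction hypothesis again, to $Z_1\subset U_1$ and the cover $e_1^*\mathcal V$. This gives $e_2:U\dashrightarrow U_1\setminus Z_1$ with $X\subset U$, and $e_1e_2$ is $\mathcal V$-small.

The map $\psi g$ moves points only within tubes. The maps $e_0$ and $e_2$ can be chosen arbitrarily close to the inclusion. Hence so can $e_1e_2$. ∎

## 8. Proofs of the theorems

Put $k=n-m-1$. Since $k\ge2$, Proposition 7.1 applies to the singular set of any partial embedding. This is the point at which the argument fails in codimension two.

### Proof of Theorem B(a)

Write $F=F_1\cup F_2\cup\cdots$, where each $F_i$ is closed and $\dim_HF_i\le k$. Start with $U_0=\mathbb R^n$ and $Q_0=F_1$. We construct open sets $U_0\supset U_1\supset\cdots$ containing $X$, and partial embeddings
$$e_i:U_i\dashrightarrow M_i:=U_{i-1}\setminus Q_{i-1},$$
where
$$Q_i=S(e_i)\cup(e_1\cdots e_i)^{-1}(F_{i+1}).$$
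The set $Q_i$ is closed in $U_i$, and $\dim_HQ_i\le k$. The map $e_i$ restricts to an open embedding $M_{i+1}\to M_i$.

When $M_a$ has been defined, fix a complete compatible metric $\rho_a$ on it. For $a\le i$, put $E_{a,i}=e_a\cdots e_i$. Proposition 7.1 lets us choose $e_i$ with the following two properties.

1. $U_i$ has a cover $\mathcal O_i$ such that $E_{a,i}(O)$ has $\rho_a$-diameter less than $2^{-i}$, for all $O\in\mathcal O_i$ and all $a\le i$.
2. $e_i$ moves points less than $2^{-i}\varepsilon$. For $i>1$, it is also $\mathcal O_{i-1}$-close to the inclusion.

To obtain property 1, note that the finitely many maps $e_a\cdots e_{i-1}$, including the identity for $a=i$, are continuous on $M_i$. Choose a cover $\mathcal V$ of $M_i$ whose members have sufficiently small images under all of them, and let $\mathcal O_i=e_i^*\mathcal V$.

Fix $a$ and $x\in X$. For $i\ge a$, choose $O_i\in\mathcal O_i$ containing $x$, and put $Y_i=E_{a,i}(O_i)$.

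Singular sets are nowhere dense, so some $z\in O_i\cap O_{i+1}$ is nonsingular for both $e_i$ and $e_{i+1}$. The points $z$ and $e_{i+1}(z)$ lie in one member of $\mathcal O_i$, and both are nonsingular for $e_i$. Hence $\rho_a(Y_i,Y_{i+1})<2^{-i}$.

By completeness, the sets $Y_i$ converge to a point $h_a(x)\in M_a$, and all of $Y_i$ lies within $4\cdot2^{-i}$ of that point. The limit does not depend on the choices, since two choices of $O_i$ give intersecting sets $Y_i$. It follows that $h_a$ varies by at most $8\cdot2^{-i}$ on $X\cap O_i$. Thus $h_a:X\to M_a$ is continuous.

Property 2 and the continuity of $e_a$ on $M_{a+1}$ give
$$|h_a(x)-x|\le2^{1-a}\varepsilon,\qquad h_a=e_ah_{a+1}.$$

Put $h=h_1$. For every $a$ we have $h=(e_1\cdots e_a)\,h_{a+1}$, and the first factor is an embedding of $M_{a+1}$. So if $h(x_p)\to h(x)$, then $h_{a+1}(x_p)\to h_{a+1}(x)$. Consequently
$$\limsup_p|x_p-x|\le2^{1-a}\varepsilon.$$
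Since $a$ is arbitrary, $x_p\to x$. Thus $h$ is an embedding.

The same factorization and the definition of $Q_a$ show that $h(X)$ misses $F_{a+1}$. Also $h(X)\subset M_1$ misses $F_1$. ∎

### Proof of Theorem B(b)

The complement of $N^n_m$ is the union of the $k$-planes $L_1,L_2,\dots$ obtained by fixing $m+1$ coordinates at rational values. Put $\delta_i=3^{-i}\varepsilon$.

Let $p_i:\mathbb R^n\setminus L_i\to\mathbb R^n$ move each point a distance $\delta_i$ directly away from $L_i$. This is a smooth open embedding that does not decrease distances.

The composite $P_i=p_i\cdots p_1$ is defined outside a closed set $F_i$ with $\dim_HF_i\le k$. On $\mathbb R^n\setminus\bigcup F_i$, the maps $P_i$ converge uniformly to a continuous map $P$ that moves points at most $\varepsilon/2$. The map $P$ does not decrease distances, so it is an embedding. Moreover,
$$\operatorname{dist}(P(x),L_i)\ge\delta_i-\sum_{l>i}\delta_l=\delta_i/2$$
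for all $x$ and $i$. Hence the closure of the image of $P$ lies in $N^n_m$.

By part (a), $X$ embeds in $\mathbb R^n\setminus\bigcup F_i$ by a map moving points at most $\varepsilon/2$. Compose this map with $P$. ∎

### Proof of Theorem A

Since $\mathbb R^n$ is homeomorphic to an open ball, we may assume that $X$ is bounded. For $3\le m\le n-3$, Theorem B(b) then embeds $X$ in a compact subset of $N^n_m$.

The remaining cases are classical.

* If $m\le2$ and $m\le n-3$, then $2m+1\le n$. The space $X$ embeds in a compact subset of $N^{2m+1}_m$ [5, Ch. V]. Appending fixed irrational coordinates embeds the latter in $N^n_m$.
* If $m=n-1$, the set $\bigcup F_i$ in the proof of Theorem B(b) is countable, and $\mathbb R^n\setminus X$ is dense. Any two countable dense subsets of $\mathbb R^n$ are equivalent under a homeomorphism of $\mathbb R^n$. So some homeomorphism moves $X$ off $\bigcup F_i$, and we compose it with $P$.
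* If $m=n$, take the closure of $X$.

In every case $X$ embeds in a compact subset of $N^n_m$, which has dimension at most $m$. By Štan'ko's theorem, stated in the introduction, this compact set embeds in $M^n_m$. ∎
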